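\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}[Lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\SSS}{\mathscr{S}}
\newcommand{\TTT}{\mathscr{T}}
\newcommand{\XXX}{\mathscr{X}}
\newcommand{\Fm}{\mathfrak{m}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\per}{per}

\begin{document}

\title{Truncations and specialisations of commutative formal groups}
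\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a commutative formal Lie group of dimension $d$ and finite
height $d+c$ over an algebraically closed field of characteristic $p$ is
determined by its $n$-th Frobenius kernel for $n=\max(c+1,2c-1)$, and up to
isogeny for $n=c+1$. Both bounds are optimal. They follow from a truncation
theorem for arbitrary monomial ideals in $F$ and $V$, which strengthens the
solution of Traverso's problems by Lau, Nicole and Vasiu. We also show that
formal groups of bounded height are locally completions of $p$-divisible
groups, and we determine all specialisations between isogeny types of formal
groups, of finite or infinite height.
\end{abstract}

\maketitle

\section*{Introduction}

Commutative formal groups and $p$-divisible groups overlap, but neither class
contains the other, and they are truncated in different ways. A $p$-divisible
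group is the union of the kernels of the powers of $p$. A formal group $X$ in
characteristic $p$ is the union of its Frobenius kernels $X[\Fr^n]$. These
remain finite and flat in families where the height jumps or becomes infinite.

For the first kind of truncation, Lau \cite{La} constructed a smooth morphism
to the stack of truncated displays. He also proved that the display of a
$p$-divisible group $G$ is a structure equation for the formal completion
$\hat G$. Since then $p$-divisible groups have been classified over all
$p$-adic bases \cite{GM,HL}, and the optimal level of truncation which
determines such a group has been found \cite{LNV}. For Frobenius kernels,
Kothari and Mundinger \cite{KM} obtained a Dieudonn\'e theory and the
smoothness of the moduli stacks. This article addresses three further
questions: which Frobenius kernel determines a formal group, which formal
groups are of the form $\hat G$, and which specialisations occur.

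Throughout, formal group means commutative formal Lie group of finite
dimension, and $k$ is an algebraically closed field of characteristic $p$.
The codimension of a formal group is its height minus its dimension.

\begin{MainThm}
\label{Th-A}
Let $X$ be a formal group over $k$ of finite codimension $c$, and let $X'$ be
any formal group over $k$ with $X[\Fr^n]\cong X'[\Fr^n]$.
\begin{enumerate}
\item If $n\ge c+1$, then $X$ and $X'$ are isogenous.
\item If $n\ge\max(c+1,2c-1)$, then $X$ and $X'$ are isomorphic.
\end{enumerate}
The first bound is optimal in every dimension $d\ge1$, and the second in every
dimension $d\ge\max(c,1)$.
\end{MainThm}

In dimension one Lazard's classification \cite{Lz} shows that $n=c+1$ suffices
in both cases. The bounds in Theorem \ref{Th-A} do not depend on the dimension.

The theorem is a case of a statement about all truncations defined by monomials
in $F$ and $V$. Let $M\ne0$ be the Dieudonn\'e module of a $p$-divisible group
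over $k$, with $F$ and $V$ topologically nilpotent; we call $M$
\emph{bi-nilpotent}. Put $d=\dim M/VM$ and $c=\dim M/FM$. We draw the Newton
polygon $\Gamma$ of $M$ as one does for a plane curve singularity. It is the
convex polygon from $(d,0)$ to $(0,c)$ to which a simple isogeny factor with
equation $F^a=V^b$ contributes the vector $(-a,b)$. Let $v$ be the positively
homogeneous function on the first quadrant which equals $1$ on $\Gamma$.

\begin{MainThm}
\label{Th-B}
Let $I$ be an ideal generated by monomials $F^iV^j$ with $v(i,j)>1$, and let
$M'$ be a bi-nilpotent Dieudonn\'e module with $M/IM\cong M'/IM'$.
\begin{enumerate}
\item The Newton polygon of $M'$ is $\Gamma$.
\item If in addition $v(i+1,j+1)>2$ for all generators $F^iV^j$ of $I$, then
$M\cong M'$.
\end{enumerate}
\end{MainThm}

Let $(\gamma,\gamma)$ be the point of $\Gamma$ on the diagonal. For $I=(p^m)$
the theorem says that $m>\gamma$ determines the isogeny class, and that
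$m=\lfloor2\gamma\rfloor\le\lfloor 2cd/(c+d)\rfloor$ determines the isomorphism
class. These are the upper bounds of Lau, Nicole and Vasiu \cite{LNV} in
Traverso's problems; see also \cite{NV}. Theorem \ref{Th-B} allows larger
ideals. For example, if $M$ is supersingular of dimension $d\ge2$, one may take
$I=(F,V)^{2d-1}$, which contains $p^d$, $V^{2d-1}$ and $F^{2d-1}$ at once.

Here is an outline of the proof. A cyclic module is defined by one
non-commutative power series $\Psi$ in $F$ and $V$. We filter such series by the
Newton polygon, following Kouchnirenko \cite{Ko}. The left and the right
multiples of $\Psi$ then play the role of the two logarithmic derivatives of a
non-degenerate function, and non-degeneracy comes for free from Lang's theorem.
The condition in (2) is the one which describes the multiplier ideal of
$2\Gamma$ in \cite{Ho}, so that Lemma \ref{Le-graded} below is a twisted form of
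Skoda's theorem. To treat general $M$, we deform $M$ and $M'$ together to cyclic
modules without losing the congruence. The idea of passing to the cyclic case
is due to Oort \cite{O1,O2} and is used in \cite{LNV} as well.

The next result is a converse to \cite[Thm.~E]{La}.

\begin{MainThm}
\label{Th-C}
Let $X$ be a formal group over a ring $R$ in which $p$ is nilpotent. All fibres
of $X$ have height $\le h$ if and only if there are a faithfully flat ind-smooth
$R$-algebra $R'$ and a $p$-divisible group $G$ of height $h$ over $R'$ with
$X_{R'}\cong\hat G$. In general $R'$ cannot be chosen ind-\'etale.
\end{MainThm}

Hence Zink's functor from displays to formal groups \cite{Zi2} reaches, locally
in this sense, every formal group of bounded height. In dimension one the
flatness in Theorem \ref{Th-C} is familiar from Landweber exactness \cite{Lw}.

Finally, the isogeny type $\tau$ of an arbitrary formal group over $k$ consists
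of slopes $r_1\le\dots\le r_d$ in $\QQ_{\ge0}\cup\{\infty\}$ and of a partition
$\lambda$ which lists the lengths of its Witt vector factors; see section
\ref{Se-types}. Put
\[
\rho_i(\tau)=r_1+\dots+r_i,\qquad \kappa_m(\tau)=\sum_j\min(m,\lambda_j).
\]
We write $\tau'\preceq\tau$ if $\rho_i(\tau')\ge\rho_i(\tau)$ and
$\kappa_m(\tau')\ge\kappa_m(\tau)$ for all $i$ and $m$. Let $\SSS$ be the
infinite dimensional affine space over $k$ of structure equations of
$d$-dimensional formal groups.

\begin{MainThm}
\label{Th-D}
A formal group over $k$ has a deformation over $k[[t]]$ with generic fibre of
type $\tau$ if and only if its type is $\preceq\tau$. The set $Z_\tau$ of points
of $\SSS$ of type $\preceq\tau$ is closed and irreducible. If $\tau$ has finite
height, then $Z_\tau$ is defined by finitely many equations and has codimension
$\sum_i\lceil\rho_i(\tau)\rceil$.
\end{MainThm}

This extends Grothendieck's specialisation conjecture, proved by Oort
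\cite{O1,O2}, from $p$-divisible groups to all formal groups. The proof uses
Oort's theorem, and for the unipotent part it imitates the classical treatment
of nilpotent matrices \cite{Ge}.

The main new step of the article is Theorem \ref{Th-B}; Theorems \ref{Th-C} and
\ref{Th-D} lie closer to known results. All four theorems are narrower in scope
than the classification theorems over general bases quoted above. We do not
determine the largest admissible ideal $I$ for each polygon, nor the best bound
in Theorem \ref{Th-A}(2) for a fixed dimension $1<d<c$.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries}

\subsection{Structure equations}
\label{Se-structure}

We use Cartier theory as in \cite[Chap.~IV]{Zi1}. For a $\ZZ_{(p)}$-algebra $R$
let $\EE_R$ be the local Cartier ring. By a Cartier module we mean an
$\EE_R$-module $M$ which is $V$-adically complete and separated, on which $V$ is
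injective, and for which $M/VM$ is a finite projective $R$-module. Formal groups
over $R$ are equivalent to Cartier modules, with $\Lie X=M/VM$. A homomorphism of
Cartier modules which is bijective modulo $V$ is bijective.

A $V$-basis of $M$ is a column $e\in M^d$ which lifts a basis of $M/VM$. It
satisfies a unique structure equation
\begin{equation}
\label{Eq-structure}
Fe=\sum_{n\ge0}V^n[\alpha_n]e,\qquad \alpha_n\in M_d(R),
\end{equation}
where $[\alpha_n]$ is formed entrywise. Each sequence $(\alpha_n)$ comes from a
unique pair $(M,e)$. So these pairs are represented by an infinite dimensional
affine space $\SSS$. Let $\SSS_N$ be its quotient with coordinates
$\alpha_0,\dots,\alpha_{N-1}$. The other $V$-bases of $M$ are the columns
$\sum V^n[t_n]e$ with $t_0\in\GL_d(R)$ and $t_n\in M_d(R)$. In particular, the
scheme of $V$-bases of a formal group over an irreducible base is irreducible.

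Over $k$, the quotient $M/V^nM$ is the Dieudonn\'e module of $X[\Fr^n]$ up to a
Frobenius twist, and it depends only on $\alpha_0,\dots,\alpha_{n-1}$. The
codimension of $X$ is the length of $M/FM$. There is a unique decomposition
$M=M_\mu\oplus M_0$ with $F$ bijective on $M_\mu$ and topologically nilpotent on
$M_0$; the first summand belongs to a power of $\hat\GG_m$.

\subsection{Isogeny types}
\label{Se-types}

Let $\EE=\EE_k$. By Dieudonn\'e and Manin \cite[Chap.~II]{Ma}, a formal group
over $k$ is isogenous to a product, unique up to order, of the following groups:
$G_{a,b}$ with module $\EE/\EE(F^a-V^b)$, for coprime $a\ge1$ and $b\ge0$, and
the Witt group $G_{a,\infty}$ with module $\EE/\EE F^a$. A factor $G_{a,b}$
contributes the slope $b/a$ with multiplicity $a$. A factor $G_{a,\infty}$
contributes the slope $\infty$ with multiplicity $a$, and a part $a$ of
$\lambda$. This defines the type. The codimension is $\rho_d$, and in the
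bi-nilpotent case $\Gamma$ passes through the points $(d-i,\rho_i)$.

The module $N=M[V^{-1}]$ over $\EE[V^{-1}]$ has finite length. It is simple for
$G_{a,b}$, and uniserial of length $a$ with submodules $p^iN$ for $G_{a,\infty}$.
Thus the multiset of slopes is additive in exact sequences, and $\kappa_m$ is
the length of the kernel of $p^m$ on $N$.

\begin{Lemma}
\label{Le-semicont}
Let $X$ be a formal group over an $\FF_p$-algebra $R$. If $x\in\Spec R$ is a
specialisation of $y$, then $\tau(X_x)\preceq\tau(X_y)$. The set where $X$ has
codimension $\le c$ is open.
\end{Lemma}

\begin{proof}
For a geometric fibre let $\ell(m,n)$ be the length of $M/(F^mM+V^nM)$. Then
$p^{\ell(m,n)}$ is the order of the kernel of the $m$-th Verschiebung of
$X[\Fr^n]$. So $\ell(m,n)$ is upper semicontinuous. The codimension is $\le c$ if
and only if $\ell(1,c+1)\le c$, which proves the last assertion.

If $V^rM_2\subseteq M_1\subseteq M_2$, the functions $\ell$ of $M_1$ and $M_2$
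differ by a bounded amount. A computation for the groups $G_{a,b}$ and
$G_{a,\infty}$ therefore gives, for $m,n\ge1$,
\[
\lim_{s\to\infty}\frac{\ell(m,s)}{s}=\kappa_m,\qquad
\lim_{s\to\infty}\frac{\ell(sm,sn)}{sm}=\varphi(n/m),
\]
where $\varphi(x)=\sum_i\min(r_i,x)$. It remains to note that
$\rho_i=\sup_{x>0}(\varphi(x)-(d-i)x)$.
\end{proof}

\subsection{Results on $p$-divisible groups}

We use the following published results. In (P1), Newton polygons of
$p$-divisible groups are drawn in the usual way, from $(0,0)$ to $(h,d)$.

\begin{enumerate}
\item[(P1)] Let $G$ be a $p$-divisible group over $k$, and let $\nu$ be a Newton
polygon with the same end points which lies on or below that of $G$. Then $\nu$
occurs in the universal deformation of $G$ in characteristic $p$. The
codimension of its stratum is the number of lattice points strictly below $\nu$
and on or above the ordinary polygon \cite{O1,O2}.

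\item[(P2)] If $G$ is bi-infinitesimal, it has a deformation over $k[[t]]$ with
constant Newton polygon whose geometric generic fibre has a cyclic Dieudonn\'e
module \cite{dJO,O2}.

\item[(P3)] An $F$-crystal over $k[[t]]$ with constant Newton polygon becomes
isogenous to a constant one over the perfection of $k[[t]]$
\cite[Thm.~2.7.1]{Ka}.

\item[(P4)] The self-quasi-isogenies of $G$ permute transitively the irreducible
components of the reduced Rapoport--Zink space of $G$ \cite{Vi}.

\item[(P5)] For given $h,d,m$ there is a smooth affine scheme $U$ over
$\ZZ/p^m\ZZ$ with a $p$-divisible group of height $h$ and dimension $d$ which is
a universal deformation at each closed point, such that every such group over a
field of characteristic $p$ occurs as a fibre after a field extension
\cite[Sec.~2]{NVW}, \cite[Sec.~7]{La}.
\end{enumerate}

\section{Cyclic Dieudonn\'e modules}

\subsection{The completed Cartier ring}

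For an $\FF_p$-algebra $R$ let $E_R$ be the completion of $\EE_R$ which consists
of all series $\sum_{i,j\ge0}V^j[a_{ij}]F^i$. The coefficients $a_{ij}\in R$ are
unique, $FV=VF=p$, and $E_R/VE_R$ is the twisted power series ring $R[[F]]$. A
bar denotes reduction modulo $V$. A Cartier module $M$ is an $E_R$-module if $F$
is nilpotent on $M/VM$.

\begin{Lemma}
\label{Le-matrix}
Let $\Xi\in M_n(E_R)$. Assume that right multiplication by $\bar\Xi$ on
$R[[F]]^n$ is injective, and that its cokernel is finite free over $R$. Then
$E_R^n/E_R^n\Xi$ is a Cartier module.
\end{Lemma}

\begin{proof}
Left multiplication by $V$ is injective on $E_R$. By induction on $j$, the
relation $x\Xi\in V^jE_R^n$ implies $x\in V^jE_R^n$. Hence $E_R^n\Xi$ is
$V$-adically closed, and $V$ is injective on the quotient.
\end{proof}

Let $E=E_k$, a local ring with maximal ideal $\Fm=(F,V)$. The support of an
element is the set of $(i,j)$ with $a_{ij}\ne0$, and its Newton polygon is the
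lower convex hull of the support. Ideals generated by monomials are two-sided.
If $w$ is a linear form with positive values on $(1,0)$ and $(0,1)$, let $w(x)$
be the minimum of $w$ on the support of $x$. This defines a filtration of $E$.
The graded ring is the twisted polynomial ring $k[F,V]$, which is a domain. So
$E$ is a domain and $w(xy)=w(x)+w(y)$.

\begin{Lemma}
\label{Le-cyclic}
Let $M=Ee$ be a Cartier module of dimension $d\ge1$ over $k$ with $F$
topologically nilpotent. There is a $\Psi\in E$ with $\Psi e=0$ such that
$\bar\Psi\in k[[F]]$ has order $d$. For each such $\Psi$ we have $M=E/E\Psi$.
If $M$ has finite height, its Newton polygon is the Newton polygon of $\Psi$.
\end{Lemma}

\begin{proof}
Since $F^de\in VM$, such a $\Psi$ exists. By Lemma \ref{Le-matrix}, the map
$E/E\Psi\to M$ is a surjection of Cartier modules of the same dimension, thus
bijective.

Let $w(i,j)=\alpha i+\beta j$ with coprime positive integers $\alpha,\beta$, and
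let $J_n$ be the ideal where $w\ge n$. Passing to graded modules, we see that the
length of $M/J_nM$ is the number of $(i,j)\in\ZZ_{\ge0}^2$ with
$n-w(\Psi)\le w(i,j)<n$. Hence
\[
w(\Psi)=\alpha\beta\lim_{n\to\infty}\len(M/J_nM)/n .
\]
On bi-nilpotent modules the right hand side is invariant under isogenies and
additive in direct sums. Thus $w(\Psi)$ is the sum of $\min(a\alpha,b\beta)$ over
the factors $G_{a,b}$ of $M$, which is the minimum of $w$ on $\Gamma$. Since this
holds for all $w$, the two polygons agree.
\end{proof}

\subsection{The Newton filtration}

Fix $\Psi\in E$ whose Newton polygon $\Gamma$ runs from $(d,0)$ to $(0,c)$, where
$c,d\ge1$. The cones $\sigma$ over the edges of $\Gamma$ cover the first
quadrant. Let $w_\sigma$ be the linear form which is $1$ on the edge of $\sigma$.
Then $v=\min_\sigma w_\sigma$. We extend $v$ to $E$ by the same formula. Its
values are discrete, and $v(xy)\ge v(x)+v(y)$.

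Let $A=\bigoplus_s A_s$ be the graded ring of $E$ for $v$. The monomials form a
$k$-basis of $A$. Two of them multiply as in $k[F,V]$ if they lie in a common
cone, and have product zero otherwise. Let $\psi\in A_1$ be the class of $\Psi$,
and let $A^\circ\subset A$ be the span of all $F^iV^j$ with $i,j\ge1$.

\begin{Lemma}
\label{Le-graded}
For $s>2$ we have $A^\circ_s=A^\circ_{s-1}\psi+\psi A^\circ_{s-1}$.
\end{Lemma}

\begin{proof}
A monomial of $A^\circ_s$ lies either in the interior of a cone, or on the ray
through a vertex $P$ of $\Gamma$ which is not an end point. In the second case its
exponent is $sP$. If $x$ is a suitable scalar multiple of the monomial with
exponent $(s-1)P$, then $x\psi$ is a prescribed multiple of the given monomial
plus terms in the interiors of the two adjacent cones. So it suffices to treat
the span $C\subset A^\circ$ of the monomials in the interior of one cone $\sigma$.

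Let $B=k[F^{\pm1},V^{\pm1}]$ be the twisted Laurent polynomial ring, graded by
$w_\sigma$. Let $\psi_\sigma\in B_1$ be the part of $\psi$ on the edge of
$\sigma$. We regard $C$ as a subspace of $B$. Multiplication by $\psi$ on $C$, on
either side, is multiplication by $\psi_\sigma$ in $B$. Let $l$ be the lattice
length of the edge, and let $T=F^aV^{-b}$ with $a,b>0$ be the monomial of the
primitive vector parallel to it. Put
\[
Q_s=B_s/B_{s-1}\psi_\sigma .
\]
We may assume that $B_s\ne0$. Its monomials are the lattice points of a line.
Since the two extreme coefficients of $\psi_\sigma$ are non-zero, any $l$
consecutive monomials form a $k$-basis of $Q_s$.

For $s>1$ the monomials of $C_s$ are the lattice points of an open segment of
lattice length $sl>l$. Hence $C_s\to Q_s$ is surjective. Looking at the two
extreme monomials of $x\in B_{s-1}$, we see that $x\psi_\sigma\in C_s$ if and only
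if $x\in C_{s-1}$. Thus
\[
Q_s=C_s/C_{s-1}\psi_\sigma\qquad\text{for }s>1.
\]
For $s>2$ this applies to both $s$ and $s-1$. It remains to show that left
multiplication $\psi_\sigma:Q_{s-1}\to Q_s$ is surjective.

Write $\psi_\sigma=f(T)m$ with a monomial $m$ and a non-zero polynomial $f$ over
$k$. The map $m:Q_{s-1}\to Q_s$ is bijective. The operator $T$ on $Q_s$ is
bijective and $p^{a+b}$-linear, so $Q_s$ has a basis of vectors fixed by $T$. In
this basis $f(T)$ acts on each coordinate by a non-zero additive polynomial.
Therefore $\psi_\sigma:Q_{s-1}\to Q_s$ is surjective, with finite kernel.
\end{proof}

\begin{Prop}
\label{Pr-determinacy}
Let $z\in E$ satisfy $v(pz)>2$ and $v(pz)>1+v(p)$. Then there are units
$u,u'\in E$ with $u(\Psi+z)u'=\Psi$. In particular
$E/E(\Psi+z)\cong E/E\Psi$.
\end{Prop}

\begin{proof}
Let $z\ne0$ and $s=v(pz)$. The element $p$ is central, and multiplication by $p$
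shifts supports by $(1,1)$. So the class of $pz$ lies in $A^\circ_s$, and each
element of $A^\circ_{s-1}$ lifts to $pE$. By Lemma \ref{Le-graded} there are
$x,y\in E$ with
\[
v(px)\ge s-1,\qquad v(py)\ge s-1,\qquad v\bigl(p(z-x\Psi-\Psi y)\bigr)>s .
\]
Since $s-1>v(p)$, the elements $x$ and $y$ lie in $\Fm$. We have
$(1-x)(\Psi+z)(1-y)=\Psi+z'$ with
\[
z'=(z-x\Psi-\Psi y)-x\,z\,(1-y)-zy+x\Psi y .
\]
Here $v(pxz)\ge v(x)+s$, $v(pzy)\ge s+v(y)$, and
$v(px\Psi y)\ge(s-1)+1+v(y)$. Thus $v(pz')>s$. We repeat the construction with
$z'$ in place of $z$. The numbers $s$ tend to infinity, so the products of the
factors $1-x$ and $1-y$ converge to the required units.
\end{proof}

\section{The truncation theorem}

\subsection{Simultaneous deformations}

Let $R=k[[t]]$, and let $K$ be an algebraic closure of $k((t))$. An ideal
generated by monomials is denoted by the same letter over $k$ and over $K$.

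\begin{Lemma}
\label{Le-deform}
Let $M$ and $M'$ be bi-nilpotent Dieudonn\'e modules of dimension $d$. Let $I$ be
generated by monomials, with $F^d\notin I$, and assume that
$M/IM\cong M'/IM'$. Then $M$ and $M'$ are the special fibres of formal groups
$\XXX$ and $\XXX'$ over $R$ whose Cartier modules $M_K$ and $M'_K$ over $K$ have
the following properties.
\begin{enumerate}
\item $M_K$ is cyclic and has the same Newton polygon as $M$.
\item $F$ is topologically nilpotent on $M'_K$, and $M_K/IM_K\cong M'_K/IM'_K$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\XXX$ be given by (P2). Write a structure equation of $\XXX$ as $\Xi e=0$
with $\Xi\in M_d(\EE_R)$, and let $\Xi_0$ be the value of $\Xi$ at $t=0$. The
$V$-basis of $M$ determines a column in $(M'/IM')^d$. Lift it to $e'\in M'^d$.
Then $e'$ generates $M'$, and $\Xi_0e'=Ze'$ for some $Z\in M_d(I)$. Using the
inclusion $E\subset E_R$, put
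\[
\Xi'=\Xi-Z\in M_d(E_R).
\]

The operator $F^d$ vanishes on $\Lie\XXX=R[F]^d/R[F]^d\bar\Xi$, because it does
so over $K$. Hence $F^d\cdot1=H\bar\Xi$ for some $H\in M_d(R[F])$. Since
$F^d\notin I$, we can write $\bar Z=Z_1F^{d+1}$. It follows that
\[
\bar\Xi'=(1-Z_1FH)\,\bar\Xi ,
\]
where the first factor is invertible over $R[[F]]$. So the cokernels of
$\bar\Xi$ and $\bar\Xi'$ on $R[[F]]^d$ are both equal to $\Lie\XXX$. Both maps
are injective, since their cokernels over the principal ideal domain $K[[F]]$
have finite length. By Lemma \ref{Le-matrix}, $E_R^d/E_R^d\Xi'$ is the Cartier
module of a formal group $\XXX'$ of dimension $d$.

The fibres of $\XXX$ and $\XXX'$ are presented by the images of $\Xi$ and $\Xi'$,
as one checks modulo $V$. The special fibre $E^d/E^d(\Xi_0-Z)$ of $\XXX'$ maps
onto $M'$ by $e'$, hence isomorphically. Finally, (2) holds because
$\Xi\equiv\Xi'$ modulo $I$.
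\end{proof}

\begin{Lemma}
\label{Le-rigid}
Let $\XXX$ and $\XXX'$ be formal groups over $R$ all of whose fibres have the
same type, of finite height. If $\XXX_K\cong\XXX'_K$, then
$\XXX_k\cong\XXX'_k$.
\end{Lemma}

\begin{proof}
Over each $R/t^n$ the two groups are $p$-divisible. So they are the completions
of $p$-divisible groups over $R$, whose generic fibres are connected because the
heights are constant. Let $P$ and $P'$ be the Dieudonn\'e modules of these groups
over the perfection $R^{\per}$. They are free over $W(R^{\per})$. By (P3),
$P[1/p]$ and $P'[1/p]$ are scalar extensions of isocrystals over $k$.
Homomorphisms of isocrystals do not change under the extension $k\subset K$.
Hence the given isomorphism over $W(K)$ and its inverse have matrices with
entries in
\[
W(R^{\per})[1/p]\cap W(K)=W(R^{\per}).
\]
We reduce them along $R^{\per}\to k$.
\end{proof}

\subsection{Proof of the upper bounds}

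\begin{proof}[Proof of Theorem \ref{Th-B}]
The ideal $I$ contains neither $F^d$ nor $V^c$. So $M'/(VM'+IM')$ has length $d$.
If $I$ contains a power of $F$, the smallest exponent exceeds $d$. It follows
that $M'/VM'$ has length $d$. In the same way $M'/FM'$ has length $c$. Let
$\Gamma'$ be the Newton polygon of $M'$.

We apply Lemma \ref{Le-deform} to $(M,M')$. By Lemma \ref{Le-cyclic} we have
$M_K=E_K/E_K\Psi$, where $\Psi$ has the polygon $\Gamma$. The module $M'_K$ is
cyclic as well. It has a generator $e'$ with $\Psi e'\in Ie'$, so that $e'$ is
killed by $\Psi+z$ for some $z\in I$. Since $v(z)>1$, the polygon of $\Psi+z$ is
$\Gamma$. By Lemma \ref{Le-cyclic},
\begin{equation}
\label{Eq-generic}
M'_K=E_K/E_K(\Psi+z).
\end{equation}
This module has codimension $c$ and Newton polygon $\Gamma$. Lemma
\ref{Le-semicont} shows that $\Gamma'$ lies on or above $\Gamma$.

Next we apply Lemma \ref{Le-deform} to $(M',M)$. In the same way we get a series
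$\Psi'$ with polygon $\Gamma'$, an element $z'\in I$, and a deformation of $M$
with geometric generic fibre $E_K/E_K(\Psi'+z')$. By Lemmas \ref{Le-semicont}
and \ref{Le-cyclic}, the polygon $\Gamma''$ of $\Psi'+z'$ lies on or below
$\Gamma$. So its vertices are not exponents of monomials in $I$, and they belong
to the support of $\Psi'$. Therefore $\Gamma'$ lies on or below $\Gamma''$. This
proves $\Gamma'=\Gamma$.

Under the hypothesis of (2), the element $z$ in \eqref{Eq-generic} satisfies
$v(pz)>2$ and $v(pz)\ge v(p)+v(z)>1+v(p)$. Proposition \ref{Pr-determinacy} gives
$M_K\cong M'_K$. By (1), Lemma \ref{Le-rigid} applies, and $M\cong M'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th-A}(1) and (2)]
Let $M$ and $M'$ be the Cartier modules of $X$ and $X'$. An isomorphism
$M/V^nM\cong M'/V^nM'$ respects the decompositions of section
\ref{Se-structure}. So the multiplicative parts have equal dimension, and we may
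remove them. If $c=0$, nothing is left. Otherwise $M$ is bi-nilpotent. Since
$M'/(FM'+V^nM')$ has length $c<n$, the codimension of $M'$ is $c$, and $M'$ is
bi-nilpotent too.

We apply Theorem \ref{Th-B} with $I=(V^n)$. We have $v(0,n)=n/c>1$. Each form
$w_\sigma$ satisfies $w_\sigma(0,c)\ge1$ and $w_\sigma(1,0)>0$. Hence
$v(1,n+1)>(n+1)/c$, and $(n+1)/c\ge2$ if $n\ge2c-1$.
\end{proof}

\subsection{Optimality}

For $c\ge1$ the one-dimensional groups with equations $Fe=V^ce$ and $Fe=0$ have
isomorphic $c$-th Frobenius kernels, and they are not isogenous. We may multiply
any example by a power of $\hat\GG_m$, which does not change the codimension.
So the bound $c+1$ is optimal in each dimension; for $c=0$ this is trivial. Since
$2c-1\le c+1$ for $c\le2$, the next statement completes the proof of Theorem
\ref{Th-A}.

\begin{Prop}
Let $c\ge3$ and $\Psi=V^c+FV^{c-1}+F^c$. For $a\in k$ let $M_a$ be the module
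$E/E(\Psi+[a]V^{2c-2})$, of dimension $c$ and codimension $c$. Then
$M_a/V^{2c-2}M_a$ is independent of $a$, but $M_a\cong M_0$ for only finitely
many $a$.
\end{Prop}

\begin{proof}
The first assertion is clear. In this proof we grade $A=k[F,V]$ and
$B=k[F^{\pm1},V^{\pm1}]$ by total degree. So $\psi$ has degree $c$, and
$Q_n=B_n/B_{n-c}\psi$ has dimension $c$. We have $Q_n=A_n/A_{n-c}\psi$ for
$n\ge c-1$, and $A_n\subseteq Q_n$ for $n<c$. By the proof of Lemma
\ref{Le-graded}, left multiplication by $\psi$ has finite kernel on each $Q_n$.
Put
\[
D=A_{c-2}\psi+\psi A_{c-2}\subseteq A_{2c-2}.
\]

\emph{Step 1: the group $D\cap kV^{2c-2}$ is finite.}
Let $T=FV^{-1}$ and $f=1+T+T^c$, so that $\psi=f(T)V^c$. We identify $Q_n$ with
$k\otimes\FF_p[T]/(f)$ by $aT^iV^n\mapsto a\otimes T^i$. Left multiplication by
$FV^{-1}$ becomes $ST$, where $S$ acts on $k$ by $a\mapsto a^{p^2}$. The image of
$D$ in $Q_{2c-2}$ is $f(ST)L$, where $L$ is the $k$-span of $1,T,\dots,T^{c-2}$.
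We have to show that the map
\[
L\oplus k\to Q_{2c-2},\qquad (y,a)\mapsto f(ST)y+a
\]
has finite kernel. It is given by a square matrix over $\FF_p[S]$, and a non-zero
element of $\FF_p[S]$ has finite kernel on $k$. So it suffices that the
determinant is not zero. In the free $\FF_p[[S]]$-module $\FF_p[[S]][T]/(f)$ this
means that $1,T,\dots,T^{c-2}$ and $f(ST)^{-1}$ are linearly independent. This is
true, since the coefficient of $T^{c-1}$ in $f(ST)^{-1}$ is congruent to
$(-S)^{c-1}$ modulo $S^c$.

\emph{Step 2.}
The group $E^\times\times E^\times$ acts on $E$ by $x\mapsto uxu'^{-1}$. If
$M_a\cong M_0$, then $\Psi+[a]V^{2c-2}$ lies in the orbit of $\Psi$, because $E$
is a local domain. Let $H$ be the stabiliser of $\Psi$ modulo $\Fm^{2c-2}$. For
$r\ge1$ let $H_r\subseteq H$ be the normal subgroup where $u,u'\in1+\Fm^r$.

The constant terms $(x,y)$ of an element of $H$ satisfy $x\psi=\psi y$. For
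$1\le r<c-2$, the terms $(x,y)$ of degree $r$ of an element of $H_r$ satisfy the
same equation. In each case $y$ lies in the finite kernel of $\psi$ on $Q_r$, with
$r=0$ in the first case, and $y$ determines $x$. Hence $H_{c-2}$ has finite index
in $H$. Modulo $\Fm^{2c-1}$, the group $H_{c-2}$ acts on $\Psi+\Fm^{2c-2}$ through
translations by elements of $D$. So the $H$-orbit of $\Psi$ modulo $\Fm^{2c-1}$
lies in finitely many cosets of $D$. By Step 1 it contains $\Psi+[a]V^{2c-2}$ for
only finitely many $a$.
\end{proof}

\section{Smoothness of formal completion}

\subsection{The local existence theorem}

Let $U$ and its $p$-divisible group $G$ be as in (P5), and consider $\SSS$ over
$\ZZ/p^m\ZZ$. After passing to a Zariski covering of $U$ we assume that $\hat G$
has a $V$-basis. The scheme $Y$ of all $V$-bases of $\hat G$ has coordinates
$t_0,t_1,\dots$ over $U$. Let $Y_N$ be its quotient with coordinates
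$t_0,\dots,t_N$. The structure equation defines a morphism $Y\to\SSS$. Since
$FV^{N+1}M\subseteq V^NM$ in each Cartier module, it induces morphisms of finite
type
\[
f_N:Y_N\to\SSS_N .
\]

\begin{Prop}
\label{Pr-smooth}
The morphisms $f_N$ are smooth.
\end{Prop}

\begin{proof}
We verify the lifting criterion for a surjection $B\to B'$ of local Artin
$\ZZ/p^m\ZZ$-algebras with residue field $\bar\FF_p$. Let a point of $Y_N(B')$
and a lift of its image to $\SSS_N(B)$ be given. Extend the first to a point
$(u',e')\in Y(B')$. Extend the second to a point of $\SSS(B)$ which lifts the
structure equation of $e'$. We obtain a formal group $X$ over $B$ with a
$V$-basis, which lifts $(\hat G_{u'},e')$.

Over $B'$, the group $\hat G_{u'}$ is the identity component of $G_{u'}$. The
group $X$ is $p$-divisible because its special fibre is. Now $G_{u'}$ is an
extension of some $(\QQ_p/\ZZ_p)^r$ by $X_{B'}$. Such extensions are classified
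by $X(B')^r$, and similarly over $B$. Since $X(B)\to X(B')$ is surjective,
$G_{u'}$ lifts to a $p$-divisible group over $B$ with identity component $X$. By
universality this group is $G_u$ for a lift $u\in U(B)$ of $u'$. Together with the
$V$-basis of $X$, this is the required point of $Y_N(B)$.
\end{proof}

\begin{proof}[Proof of the equivalence in Theorem \ref{Th-C}]
The condition on the heights is clearly necessary. We have
$Y=\varprojlim\,(Y_N\times_{\SSS_N}\SSS)$, so $Y\to\SSS$ is ind-smooth by
Proposition \ref{Pr-smooth}. A formal group of height $\le h$ over a field is the
completion of its product with an \'etale group of the complementary height. By
(P5), the image of $Y\to\SSS$ therefore contains all points of height $\le h$.

After a Zariski covering of $\Spec R$, the group $X$ has constant dimension and a
$V$-basis, which gives $\Spec R\to\SSS$. We take
$\Spec R'=\Spec R\times_\SSS Y$.
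\end{proof}

\subsection{A counterexample}

Let $k=\bar\FF_p$, and let $O\subset k[[t]]$ be the henselisation of $k[t]$ at
$t=0$. Each faithfully flat ind-\'etale $O$-algebra has a section. So the last
assertion of Theorem \ref{Th-C} follows from the next result.

\begin{Prop}
There is a one-dimensional formal group of height $\le2$ over $O$ which is not
the completion of a $p$-divisible group over $O$.
\end{Prop}

\begin{proof}
First we show that each one-dimensional formal group over $k[[t]]$ with
$\alpha_0\ne0$ descends to $k[t]$. Replacing $e$ by $[x]e$ multiplies $\alpha_0$
by $x^{p-1}$, so we can make $\alpha_0$ a power of $t$. For $n\ge1$, replacing $e$
by $e+V^n[x]e$ fixes $\alpha_0,\dots,\alpha_{n-1}$ and adds
$\alpha_0x^p-\alpha_0^{p^n}x$ to $\alpha_n$. By Hensel's lemma this expression
takes all values of sufficiently high order. So we can successively make each
$\alpha_n$ a polynomial. The changes of basis converge $V$-adically.

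Let $G$ be the $p$-divisible group of the universal deformation over $k[[t]]$ of
a supersingular elliptic curve. Over the separable closure of $k((t))$, the group
$G[p]$ is an extension of $\ZZ/p\ZZ$ by $\mu_p$. Its Kummer class $q$ is
well-defined up to the action of $\FF_p^\times$. Hence
\[
\xi=(dq/q)^{\otimes(p-1)}=t^a\,u(t)\,(dt)^{\otimes(p-1)}
\]
is an invariant of $G[p]$. It is not zero by Serre--Tate theory, and we choose
$a$ so that $u\in k[[t]]^\times$. For $n\ge2$, the substitution $t\mapsto t+t^n$
multiplies $\xi$ by a series congruent to $1+(a-n)t^{n-1}$ modulo $t^n$. So the
stabiliser of $\xi$ in the profinite group $\Aut\FF_p[[t]]$ is closed but not
open, and its index is uncountable. Thus the pull-backs $g^*G[p]$ for
$g\in\Aut\FF_p[[t]]$ fall into uncountably many isomorphism classes.

Each $g^*\hat G$ descends to a formal group $X_g$ over $O$, of height $\le2$. If
$X_g\cong\hat H$ for a $p$-divisible group $H$ over $O$, then $g^*G[p]$ is the
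identity component of $H[p]\otimes_Ok[[t]]$. But $O$ is countable, so there are
only countably many finite flat group schemes over $O$ up to isomorphism.
\end{proof}

\section{Specialisation of formal groups}

In this section $\SSS$ is taken over $k$. The necessity of the condition in
Theorem \ref{Th-D} is Lemma \ref{Le-semicont}. Since $V$-bases lift, a deformation
over a local domain of the geometric fibre at $x\in\SSS$ gives a generisation of
$x$ in $\SSS$, of the same type as the generic fibre of the deformation.

\subsection{Flags in the unipotent part}

\begin{Lemma}
\label{Le-flag}
Let $M$ be a Cartier module over an algebraically closed field of characteristic
$p$. Let $\mu_1\ge\dots\ge\mu_s>0$ be integers with
$\mu_1+\dots+\mu_m\le\kappa_m(M)$ for $m\le s$. Then there are Cartier submodules
$0=M_0\subset M_1\subset\dots\subset M_s\subseteq M$ such that $V$ is injective
on $M/M_m$, and $M_m/M_{m-1}$ has dimension $\mu_m$ and is killed by $F$.
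\end{Lemma}

\begin{proof}
The $p$-power torsion of $N=M[V^{-1}]$ is a direct sum of uniserial modules of
lengths $\lambda_j$. Let $N_1$ be the sum of the socles of $\mu_1$ longest
summands, and let $M_1=M\cap N_1$. It has dimension $\mu_1$ and is killed by
$p=VF$, thus by $F$. If at most $\mu_1$ of the $\lambda_j$ exceed $m$, then
$\kappa_m(M/M_1)=\kappa_{m+1}(M)-\mu_1$. Otherwise $\kappa_m(M/M_1)=\kappa_m(M)$.
In both cases $\kappa_m(M/M_1)\ge\mu_2+\dots+\mu_{m+1}$ for $m<s$, and we conclude
by induction on $s$.
\end{proof}

In a $V$-basis adapted to this flag, all matrices $\alpha_n$ are block
triangular, and their first $s$ diagonal blocks are zero. Conversely, a block
triangular structure equation defines a filtered Cartier module whose graded
pieces are given by the diagonal blocks.

\subsection{Types of finite height}

We prove Theorem \ref{Th-D} for a type $\tau$ of finite codimension $c$. Let
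$N_\tau\subset\SSS$ be the set of points of type exactly $\tau$.

By (P4) there is a $p$-divisible formal group of type $\tau$ over an irreducible
$k$-variety which has every group of type $\tau$ as a geometric fibre. Its scheme
of $V$-bases is irreducible and maps onto $N_\tau$. So all points of $N_\tau$ are
specialisations of one point $\eta\in N_\tau$.

We claim that each $x\in Z_\tau$ has a generisation in $N_\tau$. Assume first
that $x$ has finite height. The inequalities between the $\rho_i$ say that the
Newton polygon of $\tau$, enlarged by an \'etale part of the missing height, lies
on or below that of the $p$-divisible group at $x$. We apply (P1) and pass to the
formal completion.

If $x$ has infinite height, apply Lemma \ref{Le-flag} with all $\mu_m=1$ and
with $s$ the number of infinite slopes. Choose $n$ at least as large as $c$ and
as all finite slopes of $x$. In an adapted basis, add a variable $t$ to the first
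$s$ diagonal entries of $\alpha_n$. The first $s$ graded pieces now have the
equation $Fe=V^n[t]e$. So in the generic fibre each infinite slope is replaced by
$n$. This is a generisation of $x$ of finite height which still lies in $Z_\tau$.
The claim follows.

By Lemma \ref{Le-semicont} we conclude that $Z_\tau$ is the closure of $\eta$.
The subset $N_\tau$ is open in $Z_\tau$: its complement consists of the points of
codimension $>c$ and of finitely many $Z_{\tau'}$ with $\tau'$ of codimension $c$.

Let $\pi:\SSS\to\SSS_{c+1}$ be the projection. It is open and has a section. By
Theorem \ref{Th-A}(1) we have $N_\tau=\pi^{-1}(N')$ for a subset $N'$. So
$Z_\tau=\pi^{-1}(Z')$, where $Z'$ is the closure of $N'$, and $N'$ is open in the
irreducible variety $Z'$. In particular $Z_\tau$ is defined by finitely many
equations. For $x\in Z_\tau(k)$, choose a curve in $Z'$ through $\pi(x)$ which
meets $N'$, take a branch of it at $\pi(x)$, and keep the remaining coordinates
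constant. This is a deformation over $k[[t]]$ with generic type $\tau$.

To find the codimension, take $U$ as in (P5) with $h=c+d$ and $m=1$. The inverse
image of $N'$ under $f_{c+1}$ is the inverse image of the Newton stratum of $\tau$
in $U$. By Proposition \ref{Pr-smooth}, $N'$ and this stratum have the same
codimension. The lattice points counted in (P1) with ordinate $d-i$ are those with
abscissa in the interval $(h-i-\rho_i,\,h-i]$. There are $\lceil\rho_i\rceil$ of
them. \qed

\subsection{Arbitrary types}

Let now $\tau$ be arbitrary. Put $\mu_m=\kappa_m(\tau)-\kappa_{m-1}(\tau)$, and
let $\mu_s$ be the last non-zero term of this non-increasing sequence. Let
$\tau_0$ be the type formed by the finite slopes of $\tau$, of dimension $d_0$.
Let $\TTT\subset\SSS$ be the closed subset of block triangular equations with
blocks of sizes $\mu_1,\dots,\mu_s,d_0$, where the first $s$ diagonal blocks are
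zero and the last lies in $Z_{\tau_0}$. It is the product of $Z_{\tau_0}$ and an
affine space, so it is irreducible.

Consider a point of $\TTT$ whose last block has type $\tau_0$. It has the slopes
of $\tau$. Its $p$-power torsion is the submodule $M_s$ defined by the first $s$
blocks, and $\kappa_m\ge\kappa_m(\tau)$ because $F^mM_m=0$. Equality holds for all
$m$ if $M_s$ is the product of the Witt groups $G_{\lambda_j,\infty}$, with
equations
\begin{equation}
\label{Eq-Witt}
Fe_{j,1}=0,\qquad Fe_{j,m}=e_{j,m-1}\quad(1<m\le\lambda_j).
\end{equation}
These equations have the required block form. By Lemma \ref{Le-semicont}, the
generic point of $\TTT$ has type $\tau$.

Let $M$ be a Cartier module of type $\preceq\tau$ over an algebraically closed
extension of $k$. Lemma \ref{Le-flag} applies to it. The slopes of $M/M_s$ are
the first $d_0$ slopes of $M$, so $M/M_s$ has type $\preceq\tau_0$. Thus $M$ has a
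structure equation in $\TTT$. Consequently $Z_\tau$ lies in the image of the
scheme of $V$-bases over $\TTT$. This scheme is irreducible, and its generic
point has type $\tau$. By Lemma \ref{Le-semicont}, $Z_\tau$ is the closure of the
image of that point.

Finally let $M$ be defined over $k$, with a structure equation in $\TTT$. Deform
its last block over $k[[t]]$ to generic type $\tau_0$, as in the preceding
subsection. If $\beta$ is the equation of $M_s$ and $\beta'$ is the equation
\eqref{Eq-Witt}, replace $\beta$ by $(1-t)\beta+t\beta'$. Leave all other entries
constant. Lemma \ref{Le-semicont}, applied over $k[t]$ at $t=1$, shows that the
generic member of this line has $\kappa_m=\kappa_m(\tau)$ for all $m$. So the
resulting deformation of $M$ has generic type $\tau$. This completes the proof of
Theorem \ref{Th-D}. \qed

\end{document}
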